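\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\newcommand{\eps}{\varepsilon}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\hvol}{h_{\mathrm{vol}}}
\newcommand{\cG}{\mathcal G}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\title[No conjugate points in a fixed conformal class]{Systole and entropy of metrics without conjugate points in a fixed conformal class}
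\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, on a closed manifold of any dimension, the metrics without conjugate points of fixed volume in a fixed conformal class have systole bounded below and topological entropy bounded above. No assumption is made on the curvature. These metrics have uniformly comparable marked length spectra and form a precompact family. On surfaces, we determine the best bounds up to polynomial factors: they are exponentials of hitting times of the hyperbolic Brownian motion. This gives the optimal exponential rates in terms of the genus and the hyperbolic systole.
\end{abstract}

\maketitle

\section{Introduction}

On a closed surface of negative Euler characteristic, constant curvature minimizes the topological entropy of the geodesic flow among negatively curved metrics of given area \cite{Katok}, and every larger value is attained \cite{EK}. Barthelm\'e and Erchenko discovered that fixing the conformal class changes this picture. They conjectured in \cite{BE1}, and proved in \cite{BE2}, that non-positively curved metrics of given area in a given conformal class have systole bounded below and entropy bounded above. Their proof also covers metrics that have no focal points and whose total positive curvature is at most $2\pi-\eps$.

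In this article, we remove the hypothesis on the positive curvature, allow focal points, and treat all dimensions. On surfaces, we also find how the best bounds depend on the conformal class.

All manifolds are connected and all metrics are smooth. Given a metric $\sigma$ on a closed manifold $M$, let $[\sigma]^{\nc}_A$ be the set of metrics conformal to $\sigma$, of volume $A$, and without conjugate points. Let $[\sigma]^{<}_A$ be the subset of negatively curved ones. We write $l_g[\alpha]$ for the least $g$-length in the free homotopy class of a loop $\alpha$, and $\sys(g)$ for the least length of a non-contractible loop.

\begin{thmintro}[Corollary~\ref{cor:lengths}]\label{A}
Let $(M,\sigma)$ be a closed Riemannian manifold of dimension $n\geq2$, and let $A>0$. There is a constant $C=C(\sigma,A)$ such that every $g\in[\sigma]^{\nc}_A$ satisfies
\[
\sys(g)\geq C^{-1}\quad\text{and}\quad \htop(g)\leq C .
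\]
Moreover, $C^{-1}l_\sigma[\alpha]\leq l_g[\alpha]\leq C\,l_\sigma[\alpha]$ for every loop $\alpha$.
\end{thmintro}

Having no conjugate points is strictly weaker than having no focal points, already on surfaces \cite{Gulliver}. For $n\geq3$, we are not aware of an earlier result of this kind even in non-positive curvature. The last assertion extends the comparison of lengths in \cite[Theorem 5.1]{BE2} to all homotopy classes.

Suppose now that $M$ is an orientable surface with $\chi=\chi(M)<0$ and that $\sigma$ is hyperbolic. For $*\in\{<,\nc\}$, the best constants for the systole and the entropy are given by
\[
S^*(\sigma)=\sup_{g\in[\sigma]^*_A}\frac{\sqrt A}{\sys(g)}\quad\text{and}\quad H^*(\sigma)=\sup_{g\in[\sigma]^*_A}\sqrt A\,\htop(g),
\]
which do not depend on $A$. Let $\cG_1$ be the family of piecewise smooth non-contractible loops. Let $\cG_2$ be the family of pairs of such loops that have a common base point and do not commute in $\pi_1(M)$. We identify $\Gamma\in\cG_j$ with its image in $M$. Let $\tau_\Gamma$ be the continuous solution of
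\[
\Delta_\sigma\tau_\Gamma=-1\ \text{ on }M\setminus\Gamma,\qquad \tau_\Gamma=0\ \text{ on }\Gamma .
\]
Thus $\tau_\Gamma(x)$ is the expected time at which the Brownian motion with generator $\Delta_\sigma$, started at $x$, hits $\Gamma$. Set
\[
T_j=T_j(\sigma)=\sup_{\Gamma\in\cG_j}\max_M\tau_\Gamma\quad(j=1,2),\qquad T=T_1+2 .
\]

\begin{thmintro}[Theorem~\ref{thm:optimal}]\label{B}
There is a universal constant $C$ such that, for every closed orientable hyperbolic surface $(M,\sigma)$,
\begin{align*}
C^{-1}T^{-6}e^{T_1}&\leq S^<(\sigma)\leq S^{\nc}(\sigma)\leq CT^6e^{T_1},\\
C^{-1}T^{-6}e^{T_2}&\leq H^<(\sigma)\leq H^{\nc}(\sigma)\leq CT^6e^{T_2}.
\end{align*}
\end{thmintro}

The number $T_1$ tends to infinity when $\sys(\sigma)\to0$ and when the genus tends to infinity (Lemma~\ref{lem:lower}). So $\log S^*(\sigma)\sim T_1(\sigma)$ along every such sequence of surfaces. Estimating the hitting times gives explicit bounds.

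\begin{thmintro}[Corollary~\ref{cor:explicit}]\label{C}
Let $\ell=\sys(\sigma)$. With a universal constant $C$,
\begin{align*}
\log S^{\nc}(\sigma)&\leq \frac{3\pi^2\chi^2}{4\ell}+C\log\Big(2+\frac{|\chi|}{\ell}\Big),\\
\log H^{\nc}(\sigma)&\leq \frac{\pi^2(3\chi^2-2|\chi|)}{4\ell}+C\log\Big(2+\frac{|\chi|}{\ell}\Big).
\end{align*}
In every genus, both coefficients of $1/\ell$ are optimal as $\ell\to0$, even for negatively curved metrics.
\end{thmintro}

For comparison, the constant in \cite[Theorem 2.4]{BE2} involves the largest modulus of an essential annulus, which is asymptotic to $\pi/\ell$ \cite{Maskit}. It gives the coefficient $2\pi^2(\chi^2+3|\chi|)$ for both quantities. In genus two this is $20\pi^2$, while the true coefficients are $3\pi^2$ for the systole and $2\pi^2$ for the entropy.

Finally, the proof of Theorem~\ref{A} gives compactness.

\begin{thmintro}[Corollary~\ref{cor:compact}]\label{D}
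In the setting of Theorem~\ref{A}, every sequence in $[\sigma]^{\nc}_A$ has a subsequence whose distance functions converge uniformly to a distance that induces the topology of $M$.
\end{thmintro}

\subsection{Earlier results and methods}

For surfaces without conjugate points, an upper bound on the diameter was already obtained in \cite{BE1}. The difficulty is to show that nothing collapses. In \cite{BE2}, this is done by estimating moduli of annuli bounded by equidistant curves, and precompactness then follows from a theorem of Debin \cite{Debin}. Chen and Li \cite{ChenLi} have since proved Reshetnyak's convergence theorem on closed surfaces. These results all need a bound on the integral curvature, which we do not have.

Theorem~\ref{A} rests on a Hardy inequality, with critical exponent $n$, for simply connected manifolds without conjugate points (Theorem~\ref{thm:hardy}). We prove it by integrating a function of Busemann functions against the Liouville measure. Averaging over the geodesic flow in the absence of conjugate points goes back to Hopf \cite{Hopf}. It has been combined with Busemann functions in, for instance, \cite{Croke,BI,BanEm}. The particular function that we integrate appears to be new. Theorem~\ref{B} has an independent proof, which combines a weighted form of Hopf's inequality with Beurling's estimate for harmonic measure.

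\subsection{Organization of the paper}
Section~\ref{s:hardy} contains the Hardy inequality, and Section~\ref{s:alldim} the proofs of Theorems~\ref{A} and~\ref{D}. We estimate the hitting times in Section~\ref{s:hitting} and prove Theorems~\ref{B} and~\ref{C} in Section~\ref{s:optimal}. Section~\ref{s:questions} lists what remains open.

\section{A Hardy inequality without conjugate points}\label{s:hardy}

In this section, $(N,g)$ is a complete, simply connected manifold of dimension $n\geq2$ without conjugate points. Every geodesic of $N$ is then minimizing, and the distance $s=d_g(z,\cdot)$ to a fixed point $z$ is smooth away from $z$. The positive constants $c,C$ depend only on $n$.

\begin{theorem}\label{thm:hardy}
For every $R>0$ and every Lipschitz function $\phi\geq0$ with compact support in the open ball $B_g(z,R)$,
\[
\int_N\frac{\phi^n}{\big(s\log(eR/s)\big)^n}\,d\vol_g\leq C\int_N|\nabla\phi|^n\,d\vol_g .
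\]
\end{theorem}

In non-positive curvature, this follows from $\operatorname{div}(s^{1-n}\nabla s)\geq0$ by a standard integration by parts (see \cite{DD}). We will do the same integration by parts on the unit tangent bundle. For $p\in[-1,1]$ and $q\in(-1,1)$, set
\[
\omega(q)=\int_0^q(1-y^2)^{-n/2}\,dy,\qquad F(p,q)=(1-pq)\,\omega'(q)-(n-1)\,p\,\omega(q).
\]
We denote by $\langle\,\cdot\,\rangle$ the mean over the unit sphere $S^{n-1}$.

\begin{lemma}\label{lem:sphere}
Let $p(v)=v\cdot\xi$ for a fixed $\xi\in S^{n-1}$. Let $q$ be a measurable function on $S^{n-1}$ with $\sup|q|<1$, and let $D=\langle F(p,q)\rangle$. Then
\[
D\geq0,\qquad \langle|\omega(q)|\rangle\leq C(1+D)^{\frac{n-1}{n}},\qquad \langle p\,\omega(q)\rangle\geq c-CD .
\]
\end{lemma}

\begin{proof}
Put $\delta=1-p^2$ and $\alpha=\frac n2-\frac34$. The law of $p$ has density proportional to $\delta^{(n-3)/2}$, so $\langle\delta^{-\alpha}\rangle<\infty$. Since $(1-y^2)^{-3/4}$ is integrable on $(-1,1)$, we have $|\omega(p)|\leq C\delta^{-\alpha}$. Hence $F(p,p)$ is integrable on the sphere. Its mean is zero, because
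\[
F(p,p)\,\delta^{(n-3)/2}=\frac{d}{dp}\Big(\delta^{(n-1)/2}\omega(p)\Big)
\]
and $\delta^{(n-1)/2}\omega(p)\to0$ as $p\to\pm1$. A direct computation gives
\[
\partial_qF(p,q)=n(q-p)(1-q^2)^{-n/2-1}.
\]
Let $I$ be the interval with endpoints $p$ and $q$. It follows that $D=\langle\Theta\rangle\geq0$, where
\[
\Theta=F(p,q)-F(p,p)=n\int_I|y-p|\,(1-y^2)^{-n/2-1}\,dy .
\]
We now estimate $|\omega(q)-\omega(p)|=\int_I(1-y^2)^{-n/2}dy$ in two ways, using $|\delta-(1-y^2)|\leq2|y-p|$.

First, let $0<\eta\leq\frac12$. The points of $I$ with $1-y^2\geq\eta\delta$ contribute at most $C(\eta\delta)^{-\alpha}$. At the other points we have $|y-p|\geq\delta/4$, and so $1-y^2\leq4\eta|y-p|$. They contribute at most $4\eta\Theta/n$. Therefore
\[
\langle|\omega(q)|\rangle\leq C\eta^{-\alpha}+C\eta D .
\]
Taking $\eta=\frac12(1+D)^{-1/n}$ proves the second inequality, since $\alpha\leq n-1$.

Next, let $0<\eta\leq\frac14$. At the points of $I$ with $|y-p|\leq\eta\delta$ we have $1-y^2\geq\delta/2$. They contribute at most $\eta\delta(\delta/2)^{-n/2}\leq C\eta\delta^{-\alpha}$. At the other points, $1-y^2\leq(\eta^{-1}+2)|y-p|$. Therefore
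\[
\langle|\omega(q)-\omega(p)|\rangle\leq C\eta+C\eta^{-1}D .
\]
The number $\langle p\,\omega(p)\rangle$ is positive and depends only on $n$. Choosing $\eta$ small in terms of $n$ proves the third inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardy}]
Let $X$ be the generator of the geodesic flow on the unit tangent bundle $SN$. For $v\in S_xN$, with geodesic $\gamma_v$, let
\[
b(v)=\lim_{t\to\infty}\big(d_g(z,\gamma_v(t))-t\big).
\]
The expression in the limit is non-increasing in $t$. It is at least $-s(x)$, because $\gamma_v$ is minimizing. So $b$ is a well-defined Borel function, and
\[
|b(v)|\leq s(x),\qquad b(\dot\gamma_v(t))=b(v)+t .
\]
Fix $\eps\in(0,R)$ and a number $a\geq1$, to be chosen below. Over $B_g(z,R)$, set
\[
\rho=s+\eps,\qquad w=a+\log(2R/\rho),\qquad p=ds(v),\qquad q=b/\rho .
\]
Then $w\geq a$ and $|q|\leq R/(R+\eps)<1$. Moreover $X\rho=p$ and $Xq=(1-pq)/\rho$, so that
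\[
X\big(\rho^{1-n}\omega(q)\big)=\rho^{-n}F(p,q).
\]
Consider $\Psi=\phi^n(w\rho)^{1-n}\omega(q)$, extended by zero to $SN$. Almost everywhere,
\[
X\Psi=\frac{\phi^n}{(w\rho)^n}\Big(wF(p,q)+(n-1)p\,\omega(q)\Big)+n\frac{\phi^{n-1}}{(w\rho)^{n-1}}\,\omega(q)\,d\phi(v).
\]
The function $\Psi$ is bounded, has compact support, and is uniformly Lipschitz along orbits. The Liouville measure is invariant, so dominated convergence applied to the difference quotients gives $\int_{SN}X\Psi=0$.

Now apply Lemma~\ref{lem:sphere} in each fiber $S_xN$, $x\neq z$, with $\xi=\nabla s(x)$. The resulting function $D(x)$ is bounded on $B_g(z,R)$, and
\[
\int_N\frac{\phi^n}{(w\rho)^n}\Big(aD+(n-1)(c-CD)\Big)\leq nC\int_N\frac{\phi^{n-1}}{(w\rho)^{n-1}}(1+D)^{\frac{n-1}n}|\nabla\phi| .
\]
Choose $a=1+(n-1)C$. The bracket on the left is then at least $\min(1,c)(1+D)$. By H\"older's inequality, with a new constant,
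\[
\int_N\frac{\phi^n}{(w\rho)^n}(1+D)\leq C\int_N|\nabla\phi|^n .
\]
As $\eps\to0$, the function $w\rho$ tends to $s\,(a+\log(2R/s))\leq(a+1)\,s\log(eR/s)$. We conclude by Fatou's lemma.
\end{proof}

\section{Systole, entropy and precompactness in any dimension}\label{s:alldim}

Let $(M,\sigma)$ be a closed manifold of dimension $n\geq2$. By scaling, we may assume that $A=1$. We work on the universal cover $\wt M$, where $d_g$ and $d_\sigma$ denote the lifted distances. We write $B(x,r)$ and $S(x,r)$ for the balls and spheres of $\sigma$. Constants depend only on $\sigma$ unless otherwise stated. Fix $r_0\in(0,1]$ smaller than the injectivity radius of $(M,\sigma)$.

The energy
\[
\mathcal E(f,U)=\int_U|\nabla f|^n\,d\vol
\]
is the same for all metrics conformal to $\sigma$. The following estimates are classical and go back to Loewner and Gehring (see \cite{Vaisala}).

\begin{lemma}\label{lem:loewner}
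Let $f$ be a Lipschitz function.
\begin{enumerate}
\item For every $x\in\wt M$, we have $\displaystyle\int_0^{r_0}\big(\osc_{S(x,t)}f\big)^n\frac{dt}{t}\leq C\,\mathcal E(f,B(x,r_0))$.
\item Let $0<\delta\leq r_0$. If $E_1,E_2\subset\overline B(z,r)$ are compact, connected, and of $\sigma$-diameter at least $\delta$, then
\[
\min_{E_1}f-\max_{E_2}f\leq C(\sigma,\delta,r)\,\mathcal E(f,B(z,r+1))^{1/n}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Morrey's inequality on a sphere of dimension $n-1$ gives
\[
(\osc_{S(x,t)}f)^n\leq Ct\int_{S(x,t)}|\nabla f|^n
\]
for almost every $t<r_0$. This proves (1).

For (2), let $\mathcal E=\mathcal E(f,B(z,r+1))$ and pick $x_i\in E_i$. The set $E_i$ meets $S(x_i,t)$ for all $t<\delta/2$. By (1), the mean of $f$ on the shell $\delta/4<d_\sigma(x_1,\cdot)<\delta/2$ is at least $\min_{E_1}f-C\mathcal E^{1/n}$. Likewise, its mean on the corresponding shell around $x_2$ is at most $\max_{E_2}f+C\mathcal E^{1/n}$. The two means differ by at most $C(\sigma,\delta,r)\mathcal E^{1/n}$. This follows from the Poincar\'e inequality on a chain of balls of radius $r_0$, centered along geodesics from $x_1$ to $z$ and from $z$ to $x_2$.
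\end{proof}

\begin{theorem}\label{thm:distances}
There are a constant $C$ and, for each $\delta>0$, a constant $c(\delta)>0$ such that, for all $g\in[\sigma]^{\nc}_1$ and $x,y\in\wt M$,
\begin{align}
d_g(x,y)&\leq C\Big(\log\frac{r_0}{d_\sigma(x,y)}\Big)^{-1/n}&&\text{if }0<d_\sigma(x,y)<r_0,\label{eq:up}\\
d_g(x,y)&\geq c(\delta)&&\text{if }d_\sigma(x,y)\geq\delta.\label{eq:down}
\end{align}
\end{theorem}

\begin{proof}
Let $\gamma$ be the unit speed $g$-geodesic with $\gamma(0)=x$ and $\gamma(L)=y$, where $L=d_g(x,y)$. The Busemann function $f=\lim_{t\to\infty}(t-d_g(\cdot,\gamma(t)))$ satisfies $|\nabla f|_g\leq1$ and $f(\gamma(t))=t$. Both rays $\gamma((-\infty,0])$ and $\gamma([L,\infty))$ leave every compact set. So $\osc_{S(x,t)}f\geq L$ whenever $d_\sigma(x,y)<t<r_0$. The ball $B(x,r_0)$ embeds in $M$, so $\mathcal E(f,B(x,r_0))\leq1$. Now \eqref{eq:up} follows from Lemma~\ref{lem:loewner}(1). By subdividing $\sigma$-geodesics, we also obtain
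\begin{equation}\label{eq:qi1}
d_g\leq C(1+d_\sigma)\quad\text{on }\wt M\times\wt M.
\end{equation}

To prove \eqref{eq:down}, we may assume $\delta\leq r_0$. Let $s=d_g(x,\cdot)$ and $r=\diam(M,\sigma)$. By \eqref{eq:qi1}, there is $R=R(\sigma)$ such that $s<R$ on $\overline B(x,r+3)$. The function $\theta(t)=t\log(eR/t)$ is increasing on $(0,R]$ and tends to $0$ at $0$. Apply Theorem~\ref{thm:hardy} on $(\wt M,g)$ to the function
\[
\phi=\min\big(1,(r+3-d_\sigma(x,\cdot))_+\big).
\]
Its energy can be computed with $\sigma$, so it is bounded independently of $g$ and $x$. Hence
\begin{equation}\label{eq:key}
\int_{B(x,r+2)}\theta(s)^{-n}\,d\vol_g\leq C_1 .
\end{equation}

The ball $\overline B(x,r)$ projects onto $M$, so its $g$-volume is at least $1$. By \eqref{eq:key}, it contains a point at which $\theta(s)^n\geq1/C_1$. At this point $s\geq c_0$, for a constant $c_0=c_0(\sigma)\in(0,R)$. Extend the $g$-geodesic from $x$ beyond this point until it first meets $S(x,r+1)$. This gives an arc $E_2\subset\overline B(x,r+1)$, of $\sigma$-diameter at least $1$, on which $s\geq c_0$.

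Let $E_1$ be the part of the $g$-geodesic from $x$ to $y$ that ends at its first intersection with $S(x,\delta)$. On $E_1$ we have $s\leq L$. We may assume $L<c_0$. The function
\[
f=\log\log\frac{eR}{\max(s,L)}
\]
satisfies $|\nabla f|_g\leq1/\theta(s)$, so $\mathcal E(f,B(x,r+2))\leq C_1$ by \eqref{eq:key}. Lemma~\ref{lem:loewner}(2) yields
\[
\log\log\frac{eR}{L}-\log\log\frac{eR}{c_0}\leq C(\sigma,\delta).
\]
This bounds $L$ from below.
\end{proof}

Recall that the volume entropy $\hvol(g)$ is the exponential growth rate of the volume of balls in $\wt M$, or equivalently of an orbit of $\pi_1(M)$. By Freire and Ma\~n\'e \cite{FM}, $\htop(g)=\hvol(g)$ for every smooth metric without conjugate points on a closed manifold.

\begin{corollary}\label{cor:lengths}
There is a constant $C$ such that, for every $g\in[\sigma]^{\nc}_1$ and every loop $\alpha$,
\[
C^{-1}l_\sigma[\alpha]\leq l_g[\alpha]\leq C\,l_\sigma[\alpha]\quad\text{and}\quad C^{-1}\hvol(\sigma)\leq\htop(g)\leq C\,\hvol(\sigma).
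\]
In particular, $\sys(g)\geq C^{-1}\sys(\sigma)$.
\end{corollary}

\begin{proof}
Cutting $g$-geodesics into pieces of length less than $c(1)$, we get from \eqref{eq:down} that
\begin{equation}\label{eq:qi2}
d_\sigma\leq1+d_g/c(1).
\end{equation}
Inequalities \eqref{eq:qi1} and \eqref{eq:qi2} give the comparison of entropies. If a deck transformation $\gamma\neq1$ represents $\alpha$, then $l_g[\alpha]=\min_xd_g(x,\gamma x)$, and similarly for $\sigma$. We have $l_\sigma[\alpha]\geq\sys(\sigma)$, and therefore $l_g[\alpha]\geq c(\sys(\sigma))$ by \eqref{eq:down}. So the additive constants in \eqref{eq:qi1} and \eqref{eq:qi2} can be absorbed, which gives the comparison of lengths.
\end{proof}

\begin{corollary}\label{cor:compact}
The distance functions of the metrics in $[\sigma]^{\nc}_1$ form a precompact subset of $C^0(M\times M)$. Every limit is a distance that induces the topology of $M$.
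\end{corollary}

\begin{proof}
Minimizing over lifts shows that \eqref{eq:up} and \eqref{eq:down} also hold for the distances on $M$. By \eqref{eq:up} and the triangle inequality, the family is bounded and equicontinuous, so the Arzel\`a--Ascoli theorem applies. Every limit satisfies the triangle inequality, \eqref{eq:up} and \eqref{eq:down}.
\end{proof}

\section{Hitting times on hyperbolic surfaces}\label{s:hitting}

From now on, $(M,\sigma)$ is a closed orientable hyperbolic surface of genus $m+1$. We write $\ell=\sys(\sigma)$ and $V=2\pi|\chi|=4\pi m$ for its systole and area. The positive constants $c,C$ are universal. Distances, lengths, integrals and the Laplacian $\Delta$ refer to $\sigma$ unless another metric is indicated. Every element of $\cG_2$ contains an element of $\cG_1$, so $T_2\leq T_1$ by the maximum principle.

Let $E\subset M$ be a non-empty finite union of compact connected sets, none of which is a point. In dimension two, every boundary point of $M\setminus E$ is regular for the Dirichlet problem. So there is a unique continuous function $\tau_E\geq0$ with $\tau_E=0$ on $E$ and $\Delta\tau_E=-1$ on $M\setminus E$.

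If $\Delta\psi=1$ on a small disc, then $\tau_E+\psi$ is harmonic off $E$ and satisfies the sub-mean value inequality at points of $E$. So it is subharmonic. Hence $\mu_E=\Delta\tau_E+1$ is a positive measure, supported on $E$, of mass $V$. Smoothing by the heat semigroup shows that $\tau_E\in H^1(M)$ and that
\begin{equation}\label{eq:parts}
\int_M\nabla\tau_E\cdot\nabla\phi=\int_M\phi-\int_E\phi\,d\mu_E\quad\text{for all }\phi\in C^0(M)\cap H^1(M).
\end{equation}

Part (2) of the next lemma is a version of the commute time identity for random walks \cite{CRRST}.

\begin{lemma}\label{lem:lower}\leavevmode
\begin{enumerate}
\item We have $\ell\leq2\sqrt{V/\pi}$ and $T_1\geq V/(64\ell)$. In particular, $\ell^{-1}\leq CT$ and $V\leq CT^2$.
\item If $\Gamma,\Gamma'\in\cG_j$ and $\phi$ is Lipschitz, with $\phi=0$ on $\Gamma$ and $\phi=1$ on $\Gamma'$, then $2T_j\int_M|\nabla\phi|^2\geq V$.
\end{enumerate}
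\end{lemma}

\begin{proof}
(1) Open discs of radius $\ell/2$ are embedded, so $\pi\ell^2/4\leq V$. As $V\geq4\pi$, this also gives $\ell\leq V/2$. Let $\Gamma$ be a shortest closed geodesic and let $\phi=\min(1,4d(\cdot,\Gamma))$. The $\frac14$-neighborhood of $\Gamma$ has area at most $2\ell\sinh\frac14\leq\ell$. So $\int\phi\geq V/2$ and $\int|\nabla\phi|^2\leq16\ell$. By \eqref{eq:parts}, we have $\int|\nabla\tau_\Gamma|^2=\int\tau_\Gamma\leq VT_1$ and $\int\nabla\tau_\Gamma\cdot\nabla\phi=\int\phi$. The Cauchy--Schwarz inequality gives $V^2/4\leq16\ell VT_1$.

(2) Let $f=\tau_\Gamma-\tau_{\Gamma'}$. By \eqref{eq:parts}, we have $\int\nabla f\cdot\nabla\phi=V$ and
\[
\int_M|\nabla f|^2=\int\tau_{\Gamma'}\,d\mu_\Gamma+\int\tau_\Gamma\,d\mu_{\Gamma'}\leq2VT_j .
\]
We conclude again by the Cauchy--Schwarz inequality.
\end{proof}

For the upper bound, we use Talenti's level set method \cite{Talenti}, together with an isoperimetric inequality of the kind studied by Adams and Morgan \cite{AM}.

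\begin{lemma}\label{lem:curve}
If $\beta$ is a smooth non-contractible simple closed curve with total signed geodesic curvature $\kappa$, then $l_\sigma(\beta)^2\geq\ell^2+\kappa^2$.
\end{lemma}

\begin{proof}
Lift $\beta$ to the annular cover associated with it. The metric there is $dy^2+\cosh^2y\,d\vartheta^2$, where $\vartheta\in\mathbb R/\ell'\mathbb Z$ and $\ell'\geq\ell$. The Gauss--Bonnet formula, applied between $\beta$ and a distant circle $\{y=\mathrm{const}\}$, gives $\kappa=\pm\int_\beta\sinh y\,d\vartheta$. Hence
\[
l_\sigma(\beta)\geq\int_\beta\sqrt{1+\sinh^2y}\;|d\vartheta|\geq\Big(\Big(\int_\beta d\vartheta\Big)^2+\Big(\int_\beta\sinh y\,d\vartheta\Big)^2\Big)^{1/2}\geq\sqrt{\ell^2+\kappa^2}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:hitting}
Every closed orientable hyperbolic surface of genus $m+1$ satisfies
\begin{align*}
T_1&\leq\frac{3\pi^2m^2}{\ell}+\log(m+1),\\
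T_2&\leq\frac{\pi^2(3m^2-m)}{\ell}+\log(m+1)+\frac12\log\Big(1+\frac{V^2}{4\ell^2}\Big).
\end{align*}
Conversely, for all $m\geq1$ and $\ell\in(0,1]$, there is such a surface with systole $\ell$ and
\[
T_1\geq3\pi m^2\Big(\frac\pi\ell-1\Big),\qquad T_2\geq\pi(3m^2-m)\Big(\frac\pi\ell-1\Big).
\]
\end{theorem}

\begin{proof}
Let $\Gamma\in\cG_j$ and $\tau=\tau_\Gamma$. For a regular value $t\in(0,\max\tau)$, let $a=a(t)$ be the area of $\Omega=\{\tau>t\}$, and let $L=L(t)$ be the length of $\partial\Omega$.

The function $\tau$ has no local minimum outside $\Gamma$. So every component of $M\setminus\Omega$ meets $\Gamma$, and $M\setminus\Omega$ is connected. If a component of $\partial\Omega$ bounds a disc, then $M\setminus\Omega$ lies outside this disc, because it contains $\Gamma$. The disc is then a component of $\Omega$.

Let $W$ be the union of the components of $\Omega$ that are not discs, and let $k=-\chi(W)\geq0$. Suppose first that $W\neq\emptyset$. Its boundary curves are non-contractible, and their number has the parity of $k$. So there are at least $b_k$ of them, where $b_k=1$ for $k$ odd and $b_k=2$ for $k$ even. The surface $M\setminus W$ is connected and contains $\Gamma$. It is therefore not a disc, and it is not an annulus if $j=2$. Hence $k\leq k_j$, where $k_1=2m$ and $k_2=2m-1$.

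By the Gauss--Bonnet formula, the area of $W$ is $2\pi k+\sum\kappa_i$, where the $\kappa_i$ are the total geodesic curvatures of its boundary curves. A disc of area $a'$ has perimeter at least $(4\pi a'+a'^2)^{1/2}\geq a'$. By Lemma~\ref{lem:curve} and the triangle inequality in $\mathbb R^2$,
\[
L^2\geq b_k^2\ell^2+(a-2\pi k)^2 .
\]
If $W=\emptyset$, we get in the same way $L^2\geq4\pi a+a^2$. In all cases $L^{-2}\leq\Phi(a)$, where
\[
\Phi(a)=\frac1{4\pi a+a^2}+\sum_{k=0}^{k_j}\frac1{b_k^2\ell^2+(a-2\pi k)^2}.
\]

The divergence theorem gives $\int_{\partial\Omega}|\nabla\tau|=a$, and the coarea formula gives $\int_{\partial\Omega}|\nabla\tau|^{-1}=-da/dt$. So $L^2\leq-a\,da/dt$. As $a(t)$ is non-increasing, integrating over $t$ yields
\[
\max\tau\leq\int_0^Va\,\Phi(a)\,da .
\]
The first term of $\Phi$ contributes $\log(m+1)$. In the term of index $k$, write the numerator as $a=2\pi k+(a-2\pi k)$.

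The part $2\pi k$ contributes at most $2\pi^2k/(b_k\ell)$. For $k=2m$ it contributes at most half of this, namely $\pi^2m/\ell$, because $V=2\pi k$. We also have
\[
\sum_{k=0}^{2m-1}\frac{2\pi^2k}{b_k\ell}=\frac{2\pi^2}{\ell}\Big(m^2+\frac{m(m-1)}2\Big)=\frac{\pi^2(3m^2-m)}{\ell}.
\]
Let $J_k$ be the contribution of the part $a-2\pi k$. The substitution $a\mapsto V-a$ shows that $J_{2m-k}=-J_k$. So $\sum_{k\leq k_j}J_k$ equals $0$ if $j=1$, and equals $J_0=\frac12\log(1+V^2/4\ell^2)$ if $j=2$. This proves the upper bounds.

For the converse, take pairs of pants $P_1,\dots,P_{2m}$ all of whose cuffs have length $\ell\leq1$. Glue two cuffs of $P_1$ to each other, and do the same for $P_{2m}$. Glue $P_i$ to $P_{i+1}$ along one cuff if $i$ is odd, and along two cuffs if $i$ is even. By the collar theorem \cite[Theorem 4.1.1]{Buser}, the cuffs have disjoint collars of half-width $\operatorname{arcsinh}(1/\sinh(\ell/2))>1$. Every other simple closed geodesic crosses a collar, so the systole is $\ell$. Each collar is conformal to a flat cylinder of circumference $1$ and height
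\[
Y=\frac2\ell\Big(\frac\pi2-\arctan\sinh\frac\ell2\Big)\geq\frac\pi\ell-1 .
\]

For $j=1$, let $\Gamma\subset P_1$ and $\Gamma'\subset P_{2m}$ be the self-glued cuffs. Define a continuous function $\psi$ that vanishes on $\Gamma$, is constant on each component of the complement of the collars, and is affine in the height on each half-collar. Going from $\Gamma$ to $\Gamma'$, let it increase by $Y/4$ across each half-collar of $\Gamma$ and of $\Gamma'$. Let it increase linearly by $Y$ across each of the $m$ single collars, and by $Y/2$ across both collars of each of the $m-1$ pairs. Then the value of $\psi$ on $\Gamma'$ and the energy $\int|\nabla\psi|^2$ are both equal to
\[
Z=\frac Y2+mY+(m-1)\frac Y2=\frac{3mY}{2}.
\]
Lemma~\ref{lem:lower}(2), applied to $\psi/Z$, gives $T_1\geq VZ/2=3\pi m^2Y$.

For $j=2$, make $\psi$ constant on the two one-holed tori at the ends of the chain, outside the collars of their boundaries. Choose $\Gamma,\Gamma'\in\cG_2$ in these two regions. Now $Z=(3m-1)Y/2$, and $T_2\geq VZ/2=\pi(3m^2-m)Y$.
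\end{proof}

\section{Optimal bounds on surfaces}\label{s:optimal}

We keep the notation of Section~\ref{s:hitting}. By Theorem~\ref{thm:hitting}, the number $T=T_1+2$ is finite. The curvature of $g=e^{2u}\sigma$ is given by
\begin{equation}\label{eq:curv}
K_ge^{2u}=-1-\Delta u .
\end{equation}

Let $r=\min(1,\ell/3)$. Each closed disc $\overline B(x,r)$ is embedded. The function
\begin{equation}\label{eq:psi}
\psi_x=2\log\cosh\frac r2-2\log\cosh\frac{d(x,\cdot)}2
\end{equation}
satisfies $\Delta\psi_x=-1$ and $0\leq\psi_x\leq1$ on this disc.

We will use the following form of Beurling's estimate (see \cite[Theorem III.67]{Tsuji}). Let $E\subset\mathbb C\setminus\{0\}$ be closed, and let $E^*$ be the set of $t\in(0,R)$ such that $E$ meets the circle $\{|\zeta|=t\}$. Then the harmonic measure at $0$ of $\{|\zeta|=R\}$ in $\{|\zeta|<R\}\setminus E$ is at most $C\exp(-\frac12\int_{E^*}dt/t)$.

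If $(0,R)\setminus E^*$ has measure at most $\eps R$, then $\int_{E^*}dt/t\geq\log(1/\eps)-1$, and this bound is at most $C\sqrt\eps$. We transfer this to $B(x,r)$ with the disc model centered at $x$, and obtain a universal constant $C_0\geq1$ with the following property.
\begin{itemize}
\item[(B)] Let $E\subset M\setminus\{x\}$ be closed. If $E$ meets $S(x,t)$ for all $t\in(0,r)$ outside a set of measure at most $2\rho$, then the harmonic measure at $x$ of $S(x,r)$ in $B(x,r)\setminus E$ is at most $C_0\sqrt{\rho/r}$.
\end{itemize}
We fix $\rho=r/(2C_0T)^2$. By Lemma~\ref{lem:lower},
\begin{equation}\label{eq:poly}
r^{-1}\leq CT,\qquad\rho^{-1}\leq CT^3,\qquad V\leq CT^2 .
\end{equation}

The next lemma says that removing a set of length $\rho$ from $\Gamma$ has little effect on the hitting time.

\begin{lemma}\label{lem:beurling}
Let $\Gamma\in\cG_j$, and let $E$ be either $\Gamma$ or a non-empty compact subsurface with smooth boundary. Suppose that $\Gamma\setminus E$ has one-dimensional Hausdorff measure at most $\rho$. Then $\max\tau_E\leq T_j+2$, and $\tau_E\leq2$ at all points within distance $\rho$ of $\Gamma$.
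\end{lemma}

\begin{proof}
Let $Q=\max\tau_E$, and let $x\notin E$ be within distance $\rho$ of $\Gamma$. The connected set $\Gamma$ is not contained in an embedded disc, so it meets $S(x,t)$ for all $t\in(\rho,r)$. Since $d(x,\cdot)$ is $1$-Lipschitz, $E$ meets these circles except for a set of radii of measure at most $\rho$. So (B) applies. The function $\tau_E-\psi_x$ is harmonic on $B(x,r)\setminus E$, non-positive on $E$, and at most $Q$ on $S(x,r)$. Hence
\begin{equation}\label{eq:near}
\tau_E(x)\leq1+\frac{Q}{2T}.
\end{equation}
This inequality is trivial for $x\in E$. Next, $\tau_E-\tau_\Gamma$ is subharmonic on $M\setminus\Gamma$. By the maximum principle and \eqref{eq:near},
\[
Q\leq T_j+1+\frac Q{2T}.
\]
It follows that $Q\leq2T$. Inserting this in the last two inequalities proves the lemma.
\end{proof}

We also need Hopf's inequality \cite{Hopf} with a weight. For related uses of his argument, see \cite{Guimaraes,BanEm}.

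\begin{lemma}\label{lem:hopf}
If $g$ has no conjugate points, then every Lipschitz function $\phi$ on $M$ satisfies
\[
\int_MK_g\,\phi^2\,d\vol_g\leq\frac12\int_M|\nabla\phi|^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $\phi$ is smooth. The index form of each $g$-geodesic $\gamma_v$ is non-negative. So $\int_0^L(y'^2-K_gy^2)\,dt\geq0$ for $y(t)=\sin(\pi t/L)\,\phi(\gamma_v(t))$. Integrate over $v$ with respect to the Liouville measure. By its invariance, the cross term vanishes, and we get
\[
\int_{SM}K_g\phi^2\leq\int_{SM}d\phi(v)^2+\frac{\pi^2}{L^2}\int_{SM}\phi^2 .
\]
Let $L\to\infty$. The mean of $d\phi(v)^2$ on a fiber is $\frac12|\nabla\phi|_g^2$, and the Dirichlet energy is conformally invariant.
\end{proof}

By the length of an element of $\cG_2$ we mean the sum of the lengths of its two loops.

\begin{proposition}\label{prop:length}
If $g\in[\sigma]^{\nc}_A$, then every $\Gamma\in\cG_j$ has $g$-length at least $cT^{-5}e^{-T_j}\sqrt A$.
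\end{proposition}

\begin{proof}
Write $g=e^{2u}\sigma$, and let $L$ be the $g$-length of $\Gamma$. Choose a regular value $\lambda$ of $u$ with $L/\rho\leq e^\lambda\leq2L/\rho$. Let $\Omega=\{u>\lambda\}$ and $E=M\setminus\Omega$. The part of $\Gamma$ in $\Omega$ has $\sigma$-length at most $e^{-\lambda}L\leq\rho$. In particular $E\neq\emptyset$, and Lemma~\ref{lem:beurling} gives $\max\tau_E\leq T_j+2\leq T$.

Define $f=u-\lambda-\tau_E$ on $\Omega$ and $f=0$ on $E$. This function is Lipschitz on $M$ and smooth on $\overline\Omega$. By \eqref{eq:curv}, we have $-\Delta f=K_ge^{2u}$ in $\Omega$. The Gauss--Bonnet formula and an integration by parts give
\[
\int_MK_ge^{2f}\,d\vol_g=-V+\int_\Omega(e^{2f}-1)(-\Delta f)=-V+2\int_M|\nabla e^f|^2 .
\]
By Lemma~\ref{lem:hopf}, the left side is at most $\frac12\int_M|\nabla e^f|^2$. Therefore
\[
\int_M|\nabla e^f|^2\leq\frac23V .
\]

The first Dirichlet eigenvalue $\lambda_1$ of each component of $\Omega$ is at least $1/T$. Indeed, a positive first eigenfunction $\varphi$ satisfies
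\[
\int\varphi=\int\varphi\,(-\Delta\tau_E)=\lambda_1\int\varphi\,\tau_E\leq\lambda_1T\int\varphi .
\]
Since $e^f-1$ vanishes on $E$, we obtain $\int_M(e^f-1)^2\leq\frac23VT$, and so $\int_Me^{2f}\leq3VT$. Finally, $u\leq\lambda+\tau_E+f$ on all of $M$. Using \eqref{eq:poly}, we conclude that
\[
A=\int_Me^{2u}\leq\frac{4L^2}{\rho^2}\,e^{2T_j+4}\cdot3VT\leq CT^9e^{2T_j}L^2 .\qedhere
\]
\end{proof}

To pass from lengths to entropy, we adapt the usual counting argument with nets (compare \cite{Katok,Sabourau}). The point is that the systole only enters through a logarithm. Recall that the centralizer of a non-trivial element of $\pi_1(M)$ is infinite cyclic, and that two non-commuting elements generate a free group of rank two.

\begin{lemma}\label{lem:entropy}
Let $g$ be a metric of area $1$ on $M$ without conjugate points. Suppose that $0<L_1\leq L_2$ and that, for $j=1,2$, every element of $\cG_j$ has $g$-length at least $L_j$. Then
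\[
\htop(g)\leq\frac{24}{L_2}\log\frac{576}{L_1L_2}.
\]
\end{lemma}

\begin{proof}
We work in $(\wt M,g)$. The deck transformations that move a given point $x$ by less than $L_2/2$ commute with each other, so they lie in a cyclic group $\langle\gamma\rangle$ with $\gamma\neq1$. A closed geodesic representing $\gamma$ lifts to a minimizing line, on which $\gamma$ translates by at least $L_1$. Hence
\[
d_g(x,\gamma^kx)\geq\lim_{i\to\infty}\frac1i\,d_g(x,\gamma^{ki}x)\geq|k|L_1 .
\]
So there are at most $2L_2/L_1$ such transformations. It follows that every open ball of radius $L_2/4$ has area at most $2L_2/L_1$.

On the other hand, a circle of radius $t$ contains two points at distance $2t$, so its length is at least $4t$. Thus a ball of radius $\eps$ has area at least $2\eps^2$.

Take $\eps=L_2/24$ and a maximal $2\eps$-separated set $P\subset\wt M$. Comparing areas, at most $\nu=576/(L_1L_2)$ points of $P$ lie within distance $5\eps$ of a given point. A geodesic of length at most $k\eps$ starting in $P$ is shadowed, within $2\eps$, by a chain in $P$ with $k$ steps of length at most $5\eps$. So a ball of radius $k\eps$ centered in $P$ is covered by at most $\nu^k$ balls of radius $2\eps$. Therefore $\htop(g)=\hvol(g)\leq\eps^{-1}\log\nu$.
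\end{proof}

We now construct the nearly extremal metrics. They are smoothings of $e^{2\tau_\Gamma}\sigma$, which is flat outside $\Gamma$.

\begin{proposition}\label{prop:examples}
For $j=1,2$, there are a negatively curved metric $g$ conformal to $\sigma$ and an element $\Gamma'\in\cG_j$ such that $g$ has area at least $cT^{-2}e^{2T_j}$ and $\Gamma'$ has $g$-length at most $CT^5$.
\end{proposition}

\begin{proof}
Choose $\Gamma\in\cG_j$ and $x\in M$ with $\tau_\Gamma(x)\geq T_j-1$. Let $u=e^{t\Delta}\tau_\Gamma$, where $t>0$ is so small that $|u-\tau_\Gamma|\leq1$. Then $u$ is smooth and $\Delta u+1=e^{t\Delta}\mu_\Gamma>0$. By \eqref{eq:curv}, the metric $g=e^{2u}\sigma$ is negatively curved.

With $\psi_x$ as in \eqref{eq:psi}, the function $\tau_\Gamma-\psi_x$ is subharmonic on $B(x,r)$. So the mean of $u$ on this disc is at least $T_j-3$. By Jensen's inequality, the area of $g$ is at least $\pi r^2e^{2T_j-6}\geq cT^{-2}e^{2T_j}$.

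By Lemma~\ref{lem:beurling}, we have $u\leq3$ within distance $\rho$ of $\Gamma$. The loops of $\Gamma$ may be very long, so we replace them by shorter ones in this neighborhood. Let $P$ be a maximal $\rho/4$-separated subset of $\Gamma$ containing the base point. It has at most $CV/\rho^2$ elements. Form a graph $G$ with vertex set $P$ by joining points at distance at most $\rho$, and map its edges to minimizing $\sigma$-segments.

Cut a loop of $\Gamma$ into arcs of length at most $\rho/4$, and move their endpoints to nearest points of $P$. Since $2\rho<\ell$, the resulting edge loop of $G$ is homotopic to the original loop, with fixed base point. So the image of $\pi_1(G)$ in $\pi_1(M)$ is non-trivial, and it is non-abelian if $j=2$.

A spanning tree provides generators of $\pi_1(G)$ with at most $2|P|$ edges each. One of them is non-trivial in $\pi_1(M)$, and if $j=2$ then two of them do not commute in $\pi_1(M)$. This gives $\Gamma'\in\cG_j$, lying within distance $\rho$ of $\Gamma$, of $\sigma$-length at most $CV/\rho\leq CT^5$. Its $g$-length is at most $e^3$ times larger.
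\end{proof}

\begin{theorem}\label{thm:optimal}
For $*\in\{<,\nc\}$, we have
\[
cT^{-6}e^{T_1}\leq S^*(\sigma)\leq CT^6e^{T_1}\quad\text{and}\quad cT^{-6}e^{T_2}\leq H^*(\sigma)\leq CT^6e^{T_2}.
\]
\end{theorem}

\begin{proof}
Since $[\sigma]^<_A\subset[\sigma]^{\nc}_A$, it suffices to prove the upper bounds for $*=\nc$ and the lower bounds in negative curvature.

The upper bound on $S^{\nc}$ is Proposition~\ref{prop:length} with $j=1$. For $H^{\nc}$, take $A=1$ and apply Lemma~\ref{lem:entropy} with the numbers $L_j=cT^{-5}e^{-T_j}$ given by that proposition. The logarithm in the lemma is at most $CT$, so $\htop(g)\leq CT^6e^{T_2}$.

The lower bound on $S^<$ is Proposition~\ref{prop:examples} with $j=1$. For $j=2$, the two loops of $\Gamma'$ generate a free group of rank two. Counting reduced words gives $\htop(g)=\hvol(g)\geq(\log3)/(CT^5)$. Multiplying by the square root of the area gives the lower bound on $H^<$.
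\end{proof}

\begin{corollary}\label{cor:explicit}
Let $\Lambda=2+|\chi|/\ell$. Then
\[
\log S^{\nc}(\sigma)\leq\frac{3\pi^2\chi^2}{4\ell}+C\log\Lambda,\qquad \log H^{\nc}(\sigma)\leq\frac{\pi^2(3\chi^2-2|\chi|)}{4\ell}+C\log\Lambda .
\]
For every genus and every $\ell\in(0,1]$, there is a hyperbolic metric $\sigma$ with systole $\ell$ such that
\[
\log S^<(\sigma)\geq\frac{3\pi^2\chi^2}{4\ell}-C(\chi^2+\log\Lambda),\qquad \log H^<(\sigma)\geq\frac{\pi^2(3\chi^2-2|\chi|)}{4\ell}-C(\chi^2+\log\Lambda).
\]
\end{corollary}

\begin{proof}
Since $\ell\leq2\sqrt{V/\pi}$, we have $|\chi|\leq8\Lambda^2$. By Theorem~\ref{thm:hitting}, $T\leq C\Lambda^3$. So the logarithmic terms in that theorem, and $\log T$, are at most $C\log\Lambda$. Now combine Theorems~\ref{thm:hitting} and~\ref{thm:optimal}, with $m=|\chi|/2$.
\end{proof}

\section{Further questions}\label{s:questions}

\subsection{The polynomial factor}
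Theorem~\ref{B} determines $S^*$ and $H^*$ only up to a power of $T$, and we do not claim that the exponent $6$ is optimal. In particular, we do not know how much is gained by allowing positive curvature.

\begin{question}
Are the ratios $S^{\nc}/S^<$ and $H^{\nc}/H^<$ bounded in terms of the genus? Are they equal to $1$?
\end{question}

\subsection{Higher dimensions}
For $n\geq3$, Theorem~\ref{A} comes with no matching examples.

\begin{question}
Is the best constant in Theorem~\ref{A} governed by a potential-theoretic invariant of $[\sigma]$, as it is on surfaces?
\end{question}

\subsection{The limit spaces}
Under the hypotheses of \cite{BE2}, the limiting distances have bounded integral curvature. Theorem~\ref{D} gives no such information.

\begin{question}
Which distances are uniform limits of metrics in $[\sigma]^{\nc}_A$?
\end{question}

\end{document}
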